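\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{pb}{Problem}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem*{lemmaA}{Lemma A}

\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\co}{\mathcal O}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cp}{\mathcal P}
\newcommand{\cm}{\mathcal M}
\newcommand{\cd}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Quot}{Quot}

\title{Commuting partial differential operators with prescribed singularities of the spectral variety}
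\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local structure of the spectral data of elliptic commutative rings of scalar partial differential operators of rank one is determined in any number of variables. We prove that a reduced algebraic germ with a coherent sheaf appears on a spectral variety, with its spectral sheaf, if and only if the sheaf is maximal Cohen-Macaulay of rank one. We also characterize the germs which come from maximal commutative rings. In particular, all reduced Cohen-Macaulay singularities appear, and every normal surface singularity is the only singularity of some affine spectral surface. It also follows that in three or more variables, unlike two, a maximal commutative ring need not be Cohen-Macaulay, even if it is integrally closed.
\end{abstract}

\section{Introduction}

This paper is concerned with the singularities of the algebraic varieties which parametrize joint eigenvalues of commuting partial differential operators (PDOs).

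A commutative ring $B$ of differential operators defines the spectral variety $X=\Spec B$ and a sheaf on it, the spectral sheaf, whose fibres are dual to the spaces of joint eigenfunctions. The basic inverse problem is to describe the pairs obtained in this way. For operators in $n=1$ variable its solution goes back to Burchnall and Chaundy \cite{BC} and Krichever \cite{Kr1}. Singular curves were treated by Mumford \cite{Mum}. His results show that already in rank one there are no local restrictions: every reduced curve singularity appears, with every torsion free module of rank one.

For $n>1$ Krichever \cite{Kr1} singled out the rings containing $n$ operators whose principal symbols are constant and have no common nonzero root. We call such rings elliptic. Rings of rank one are the subject of the theory of algebraically integrable quantum systems \cite{ChV,BEG}. The inverse problem for them has remained open, even for $n=2$; see \cite{KP} and the introductions to \cite{KOZ,KZ}. Large classes of varieties can be obtained if one admits operators with matrix coefficients \cite{Na,Ro}, or operators of infinite order \cite{Zh}. The difficulty is to obtain scalar operators of finite order.

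For such operators there are necessary conditions and special families of examples. Kurke, Osipov and Zheglov \cite{KOZ} used the filtration by order to compactify $X$, and proved that the spectral sheaf is coherent and torsion free. For $n=2$ this sheaf is Cohen-Macaulay \cite{KZ}, and Zheglov \cite{Zh} proved that so is the surface $X$ when $B$ is maximal commutative. The best studied examples are the rings of quasi-invariants of Coxeter groups, which are Gorenstein in every dimension \cite{FV,EG}. In these examples, as in the Darboux transforms of \cite{BeK}, the normalization of $X$ is an affine space. Kurke and Zheglov \cite[\S 1.2]{KZ} ask whether a given surface is a spectral surface, and give examples where it is not.

The local part of the inverse problem thus consists of the following questions:\\
1) Which singularities, and which modules over them, appear in the spectral data of elliptic rings of rank one?\\
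2) Which of them come from maximal commutative rings?\\
3) Does Zheglov's theorem hold for $n\ge 3$?

We answer all three questions (theorem \ref{main} and corollary \ref{nonCM}). A germ with a module $M$ appears if and only if the germ is reduced and $M$ is maximal Cohen-Macaulay of rank one on every component. It comes from a maximal ring if and only if, in addition, all endomorphisms of $M$ are scalar. The answer to the third question is negative for every $n\ge 3$, even for normal $X$. For $n=2$ we obtain the local converse of Zheglov's theorem. We do not solve the global inverse problem, and the case of higher rank remains open (problem \ref{higher}).

The operators are constructed according to the following scheme, where $G$ is the surface of flat line bundles on an elliptic curve:
$$
\begin{array}{ccc}
\{\mbox{Germs with a module}\} & \longrightarrow & \{\mbox{Polynomials } f_1,\ldots ,f_k\}\\
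 & & \downarrow \\
\{\mbox{Commutative rings of PDOs}\} & \longleftarrow & \{\mbox{Sheaves on hypersurfaces in } G\times\Aff^{n-1}\}
\end{array}
$$
For $n=1$ the last two arrows belong to the theory of elliptic solitons of Krichever \cite{Kr2} and Treibich and Verdier \cite{TV}. We use them in the form given by Ben-Zvi and Nevins \cite{BN}, which rests on the Fourier-Mukai transform of Laumon \cite{La} and Rothstein \cite{Ro}. The description of the corresponding curves by one polynomial is due to D'Hoker and Phong \cite{DP}. We add two facts. First, the polynomials may depend on parameters in such a way that, when the parameters are replaced by new derivations, one gets an elliptic ring of scalar PDOs. Second, these families are large enough to reproduce any module of the above kind along a whole divisor. This is needed because the singularities in question are not determined by finite jets at a point.

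In section \ref{sec2} we prove the necessary conditions and construct the operators. In section \ref{sec3} we prove the main theorem, derive its consequences and give examples. The appendix contains a lemma on conjugation of matrices.

The ground field is $\C$ throughout.

\section{Construction of commuting operators}
\label{sec2}

In this section we attach a commutative ring of PDOs to a finite set of polynomials. The facts we need about spectral modules and about flat line bundles on an elliptic curve are collected in sections \ref{gen} and \ref{bloch}. The construction itself occupies section \ref{constr}.

\subsection{Spectral modules}
\label{gen}

Let $O=\C[[x_1,\ldots ,x_n]]$, let $\m$ be its maximal ideal, and let $D=O[\partial_1,\ldots ,\partial_n]$. We write MCM for ``maximal Cohen-Macaulay''.

\begin{defin}
A commutative $\C$-subalgebra $B\subset D$ is {\em elliptic} if it contains operators $P_1,\ldots ,P_n$ of positive order whose principal symbols belong to $\C[\xi_1,\ldots ,\xi_n]$ and have no common zero except the origin. It is {\em maximal} if it is not contained in a larger commutative subalgebra of $D$. The right $B$-module $L=D/\m D$ is the {\em spectral module} of $B$.
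\end{defin}

We use the following part of \cite[Th.~2.1]{KOZ}; the assertion about $B$ goes back to \cite{Kr1}.

\begin{theo}
\label{finite}
An elliptic ring $B$ is a finitely generated domain of dimension $n$, and $L$ is a finitely generated torsion free $B$-module.
\end{theo}

The {\em rank} of $B$ is the rank of $L$. It equals the dimension of the space of joint eigenfunctions for a general point of $\Spec B$. For $n=2$ the next statement is essentially known (cf.~\cite{Zh,KZ}).

\begin{prop}
\label{necessary}
Let $B$ be an elliptic ring.
\begin{enumerate}
\item The $B$-module $L$ is MCM.
\item If $B$ has rank one, then $B$ is maximal if and only if $\End_B(L)=B$.
\end{enumerate}
\end{prop}

\begin{proof}
The symbols of $P_1,\ldots ,P_n$ form a regular sequence. Hence $\C[\xi]$ has a finite homogeneous basis $v_1,\ldots ,v_s$ over the polynomial ring generated by these symbols. Put $C=\C[P_1,\ldots ,P_n]$ and $V=\sum v_i(\partial)C\subset D$. Induction on the order shows that $V$ is free over the polynomial ring $C$ and that the multiplication map $O\otimes_\C V\to D$ is bijective. Thus $L\simeq V$ is $C$-free of finite rank. The ring $B$ embeds in $L$ by theorem \ref{finite}, so it is finite over $C$. This proves item 1.

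We pass to item 2. Let $\End_B(L)=B$. A commutative ring $B'\supset B$ is elliptic, so it acts faithfully on $L$. It acts by $B$-linear maps, whence $B'=B$.

Conversely, let $B$ be maximal of rank one. An endomorphism of $L$ is a fraction $b/c$ with $b\in B$, $0\ne c\in C$ and $Lb\subset Lc$. Suppose that the class of $b$ in the left $D$-module $D/Dc=O\otimes_\C (V/Vc)$ is not zero. Write it as $\sum\varphi_i\otimes w_i$ with linearly independent $w_i$, and let $m$ be the least order of vanishing of the $\varphi_i$. By the Leibniz rule, for $|\nu|=m$ the class of $\partial^\nu b$ in $D/(\m D+Dc)=L/Lc$ is $\sum(\partial^\nu\varphi_i)(0)w_i$. It is nonzero for some $\nu$, which contradicts $Lb\subset Lc$. So $b=Qc$ with $Q\in D$. Since $D$ is a domain, $Q$ commutes with $B$. Therefore $b/c=Q\in B$.
\end{proof}

\subsection{Flat line bundles on an elliptic curve}
\label{bloch}

Fix an elliptic curve $E=\C/\Lambda$ with the coordinate $x$, and put $U=E\setminus\{0\}$. Let $\sigma$ and $\wp$ be the Weierstrass functions, so that
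$$
\sigma(x+\omega)=\pm e^{\tau(\omega)(x+\omega/2)}\sigma(x),\qquad \omega\in\Lambda ,
$$
where $\tau(\omega)$ is the quasi-period. The ring of algebraic differential operators on $U$ is $D(U)=\C[\wp,\wp'][\partial_x]$.

Let $G$ be the moduli space of line bundles with connection on $E$. We recall its standard properties (see \cite{La,Ro,BN}). It is a smooth algebraic surface, and as a complex manifold it is $\Hom(\Lambda,\C^*)\simeq(\C^*)^2$. The sections of the bundle attached to a character $\chi$ are the functions with
\begin{equation}
\label{mult}
\psi(x+\omega)=\chi(\omega)\psi(x),
\end{equation}
and the connection is $\partial_x$. We write $\chi(\omega)=\exp(z\omega+\alpha\tau(\omega))$. By the Legendre relation, $(z,\alpha)$ are coordinates on the universal covering of $G$, and they are defined up to $(z,\alpha)\mapsto(z-\tau(\omega),\alpha+\omega)$. Forgetting the connection gives a morphism $\pi:G\to\hat E$ to the dual curve, which we identify with $(z,\alpha)\mapsto\alpha\bmod\Lambda$. It is a torsor under the additive group, which acts by shifts of $z$.

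Let $\bar\cp$ be the normalized Poincar\'e bundle on $E\times\hat E$. Its inverse image $\cp$ on $E\times G$ carries the universal algebraic connection $\partial_x$ along $E$. The restrictions of these bundles to a point $x\in E$ are denoted by $\bar\cp_x$ and $\cp_x$.

Fix $k\ge1$. Let $\bar\ch=\bar\ch_k$ be the direct image on $\hat E$ of $\bar\cp\otimes\co_E(k\cdot 0)$, and put $\ch=\pi^*\bar\ch$. The fibre of $\ch$ consists of the meromorphic solutions $\psi$ of \eqref{mult} for which $\sigma^k\psi$ is entire. Let $\Theta$ be the space of entire functions $g$ such that $g/\sigma^k$ is $\Lambda$-periodic, and let $g_1,\ldots ,g_k$ be its basis. The functions
$$
\psi_j=e^{zx}g_j(x+\alpha/k)/\sigma(x)^k,\qquad j=1,\ldots ,k,
$$
form a holomorphic frame of $\ch$ which comes from a local frame of $\bar\ch$. Sections of the dual bundle $\ch^\vee$ will be written as columns in the dual frame.

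Evaluation $\psi\mapsto\psi(x)$ is an algebraic section $e$ of $\cp\otimes\ch^\vee$ on $U\times G$. The Laurent coefficients of $\psi$ at $x=0$ are algebraic sections of $\ch^\vee$, because the connection is algebraic. So every $f\in\C[z]$ defines an algebraic section $s_f$ of $\ch^\vee$:
\begin{equation}
\label{sf}
s_f(\psi)=\bigl(f(\partial_x)(\sigma^k\psi)\bigr)(0),\qquad
s_f(\psi_j)=\sum_{l\ge0}\frac{f^{(l)}(z)}{l!}\,g_j^{(l)}(\alpha/k).
\end{equation}

The following lemma is a special case of the Laumon-Rothstein transform. We give a direct proof.

\begin{lemma}
\label{FM}
\begin{enumerate}
\item $H^i(U\times G,\cp)=0$ for all $i$.
\item The map $D(U)\to H^0(U\times G,\cp\otimes\ch^\vee)$, $Q\mapsto Qe$, is bijective.
\item The map $\C[z]\to H^0(G,\ch^\vee)$, $f\mapsto s_f$, is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\pi_*\co_G$ is filtered by the degree in $z$, and all successive quotients are $\co_{\hat E}$. For $x\ne0$ the bundle $\bar\cp_x$ has no cohomology. Since $U$ is affine, item 1 follows by base change.

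The bundle $\bar\ch$ is the Fourier-Mukai transform of a line bundle of degree $k$, so it is simple of degree $-1$ by \cite{Muk}. An indecomposable bundle of degree one on an elliptic curve has $h^0=1$ and $h^1=0$ by \cite{At}. This applies to $\bar\cp_x\otimes\bar\ch^\vee$ for all $x\in E$. The section $e$ comes from a section $\bar e$ on $U\times\hat E$ which is not identically zero on any curve $\{x\}\times\hat E$. Hence $H^0(U\times\hat E,\bar\cp\otimes\bar\ch^\vee)=\co(U)\bar e$. In particular, the leading coefficient in $z$ of any section of $\cp\otimes\ch^\vee$ lies in $\co(U)\bar e$. A shift of $z$ adds the same constant to the connection, so $\partial_x^je$ has degree $j$ and leading coefficient $\bar e$. Item 2 follows by induction on the degree. Item 3 is proved in the same way: $s_1$ spans $H^0(\hat E,\bar\ch^\vee)$, and $s_{z^j}$ has degree $j$ and leading coefficient $s_1$.
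\end{proof}

\subsection{The ring attached to a set of polynomials}
\label{constr}

Put $A=\C[\eta_2,\ldots ,\eta_n]$ and $\cd=D(U)\otimes_\C A$. We fix $x_0\notin\Lambda$ and embed $\cd$ in $D$ by $x=x_0+x_1$, $\partial_x=\partial_1$, $\eta_i=\partial_i$. The {\em degree} on $A[z]$ and on $\cd$ is defined by
$$
\deg z=\deg\partial_x=1,\qquad \deg\eta_i=2 ,
$$
functions of $x$ or $\alpha$ having degree zero. (The weight $2$ is chosen for the sake of section \ref{nontriv}.) Derivatives of elements of $A[z]$ are taken with respect to $z$.

\begin{defin}
A polynomial $f\in A[z]$ is {\em strictly monic} of degree $d$ if $\deg(f-z^d)<d$.
\end{defin}

Let $f_1,\ldots ,f_k$ be strictly monic of distinct positive degrees $d_1,\ldots ,d_k$. Extending \eqref{sf} by $A$-linearity, we get on $W=G\times\Spec A$ the map
$$
\Phi=(s_{f_1},\ldots ,s_{f_k}):\co_W^k\longrightarrow\ch^\vee .
$$
Let $\cf$ be its cokernel and $S\subset W$ the subscheme $\det\Phi=0$. Put $B_0=\co(S)$ and $B_1=\End(\cf)$.

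\begin{theo}
\label{ring}
\begin{enumerate}
\item The scheme $S$ is affine and integral of dimension $n$, and $\cf$ is an MCM sheaf of rank one on $S$. In particular, $B_1$ is a finite extension of $B_0$ inside $\Quot B_0$.
\item There is an embedding of $A$-algebras $B_1\to\cd$, $b\mapsto P_b$, for which $D/\m D\simeq H^0(S,\cp_{x_0}\otimes\cf)$ as $B_1$-modules.
\item There is $b_0\in B_0$ with $\deg(P_{b_0}-\partial_x^{N+1})\le N$, where $N=\sum d_i-k(k-1)/2$.
\item Every ring $B$ with $B_0\subset B\subset B_1$ is elliptic of rank one, and $B_1$ is maximal.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with the equation of $S$. For $p\in A[z]$ put
$$
F_p(z,\alpha,\eta)=\sum_{l\ge0}\frac{p^{(l)}(z,\eta)}{l!}\,\sigma^{(l)}(\alpha).
$$
This is the section $s_p$ for $k=1$ and $g_1=\sigma$. The Wronskian $w(\alpha)=\det\bigl(g_j^{(l)}(\alpha/k)\bigr)$, where $0\le l<k$, represents $s_1\wedge s_z\wedge\ldots\wedge s_{z^{k-1}}$. It is a nonzero section of the line bundle $\det\bar\ch^\vee$ of degree one, and it vanishes at $\alpha=0$ because $\sigma^k\in\Theta$. So there is an isomorphism $\det\bar\ch_k^\vee\simeq\bar\ch_1^\vee$ which takes $w(\alpha)$ to $\sigma(\alpha)$. By item 3 of lemma \ref{FM},
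$$
\sigma(\alpha)\det\Phi=w(\alpha)F_p
$$
for some $p\in A[z]$. By \eqref{sf} and the Cauchy-Binet formula, the part of highest degree of $\det\Phi$ is $\kappa z^Nw(\alpha)$. Here $\kappa=\det\bigl(\binom{d_i}{l}\bigr)_{1\le i\le k,\,0\le l<k}$ is a nonzero multiple of the Vandermonde determinant of the $d_i$. After division by $\kappa$, the scheme $S$ is given by $F_p=0$ with $p$ strictly monic of degree $N\ge1$.

Next we construct $b_0$. We have $F_p(z,0,\eta)=\sigma(\partial_z)p\ne0$, so $\sigma(\alpha)$ is not a zero divisor on $S$. Since $\sigma(\partial_z)=\partial_z(1+O(\partial_z))$, there is $q\in A[z]$ with
$$
\sigma(\partial_z)q=z\,\sigma(\partial_z)p,\qquad \deg\Bigl(q-\frac{N}{N+1}z^{N+1}\Bigr)\le N .
$$
The function $F_q/\sigma(\alpha)$ is a ratio of two algebraic sections of a line bundle on $W$, and it is regular outside the fibre $\alpha=0$. Let $b_0$ be its restriction to $S$, multiplied by $-(N+1)$. On $S$ we may replace $F_q$ by $F_q-zF_p$, which vanishes identically for $\alpha=0$. Hence $b_0$ is regular on $S$, and for small $|\alpha|$ we have on $S$
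\begin{equation}
\label{b0}
b_0=z^{N+1}+r(z,\alpha,\eta),
\end{equation}
where $r$ is a polynomial in $z,\eta$ of degree at most $N$ with coefficients holomorphic in $\alpha$.

We prove item 1. Let $\alpha$ vary in a closed fundamental parallelogram centred at $0$. If $\eta$ is bounded and $z\to\infty$, then $z^{-N}F_p\to\sigma(\alpha)$ uniformly. By Rouch\'e's theorem, for large $|z|$ the equation $F_p=0$ has exactly one root $\alpha(z,\eta)$. This root is simple and tends to zero. By \eqref{b0} the morphism $(b_0,\eta):S\to\Aff^n$ is proper in the classical topology, and therefore proper. Its fibres are compact analytic subsets of $(\C^*)^2$, hence finite. So the morphism is finite and $S$ is affine.

Every component of $S$ has dimension $n$, and thus maps onto $\Aff^n$. Therefore it meets the open part of $S$ where $|\eta|<1$ and $|z|$ is large. This part is the graph of $\alpha(z,\eta)$, so it is connected and $S$ is smooth along it. Hence $S$ is irreducible and generically reduced. Being a hypersurface in a smooth variety, it is integral. The resolution
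\begin{equation}
\label{res}
0\longrightarrow\co_W^k\stackrel{\Phi}{\longrightarrow}\ch^\vee\longrightarrow\cf\longrightarrow0
\end{equation}
shows that $\cf$ is MCM on $S$. Its rank is the order of vanishing of $\det\Phi$ along $S$, which is one.

We prove item 2. Pull \eqref{res} back to $U\times W$ and tensor it with $\cp$. By lemma \ref{FM} we obtain an isomorphism of left $\cd$-modules
\begin{equation}
\label{free}
\cd\stackrel{\sim}{\longrightarrow}H^0(U\times S,\cp\otimes\cf),\qquad Q\mapsto Qe .
\end{equation}
The ring $B_1$ acts on the right hand side by $\cd$-linear maps, and it acts faithfully since $U\times S$ is affine. Define $P_b$ by $P_be=be$. Then $b(Qe)=QP_be$, so $b\mapsto P_b$ is an embedding of algebras, and \eqref{free} turns the right multiplication by $P_b$ into the action of $b$. Now reduce \eqref{free} modulo the ideal of the point $x_0\in U$. The left hand side becomes $\C[\partial_1,\ldots ,\partial_n]=D/\m D$, and the right hand side becomes $H^0(S,\cp_{x_0}\otimes\cf)$.

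We prove item 3. The space dual to the fibre of $\cf$ at a point of $S$ consists of the $\psi$ annihilated by all $s_{f_i}$. Pairing the equality $P_be=be$ with such $\psi$, we get
\begin{equation}
\label{eigen}
P_b(x,\partial_x,\eta)\psi=b(z,\alpha,\eta)\psi\qquad\mbox{for } b\in B_0.
\end{equation}
Let $z=tz^0$ and $\eta=t^2\eta^0$, where $z^0\ne0$ and $t\to+\infty$. As $p$ is strictly monic, we again have $z^{-N}F_p\to\sigma(\alpha)$. So there are points $(z,\alpha,\eta)\in S$ with $\alpha\to0$. At these points choose $\psi=e^{zx}g(x+\alpha/k)/\sigma(x)^k$ as above, with $g$ on the unit sphere of $\Theta$ for some norm. Dividing the equation $s_{f_i}(\psi)=0$ by $z^{d_i}$, we obtain
$$
\sum_{l=0}^{d_i}\Bigl(\binom{d_i}{l}+O(t^{-1})\Bigr)z^{-l}g^{(l)}(\alpha/k)=0,\qquad i=1,\ldots ,k .
$$
Since $\kappa\neq0$, it follows that $z^{-l}g^{(l)}(\alpha/k)=O(t^{-k})$ for $l<k$. So along a sequence of values of $t$ the functions $g$ converge to a nonzero element of $\Theta$ with a zero of order $k$ at the origin, that is, to a multiple of $\sigma^k$. After multiplication by a constant, $e^{-zx}\psi\to1$ locally uniformly on $\C\setminus\Lambda$.

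Let $m=\deg P_{b_0}$, and let $Q(x,z,\eta)$ be the part of degree $m$ of the full symbol of $P_{b_0}$. Then \eqref{eigen} and \eqref{b0} give
$$
t^m\bigl(Q(x,z^0,\eta^0)+o(1)\bigr)=(tz^0)^{N+1}(1+o(1)).
$$
Applying this at all points where $z^0Q(x,z^0,\eta^0)\ne0$, we find $m=N+1$ and $Q=z^{N+1}$.

Finally, the operators $P_{b_0},\partial_2,\ldots ,\partial_n$ lie in $B_0$ and have principal symbols $\xi_1^{N+1},\xi_2,\ldots ,\xi_n$. So item 4 follows from items 1, 2 and proposition \ref{necessary}.
\end{proof}

\begin{ex}
For $n=k=1$ and $f_1=z$ the curve $S$ is $z=-\sigma'(\alpha)/\sigma(\alpha)$. With $q=z^2/2$ we get $b_0=\wp(\alpha)$, and $P_{b_0}=\partial_x^2-2\wp(x)$ is the Lam\'e operator.
\end{ex}

\section{Singularities of spectral varieties}
\label{sec3}

In this section we show that the rings of theorem \ref{ring} exhaust all local possibilities. In section \ref{prep} a module is described by a matrix, and in section \ref{interp} this matrix is approximated by matrices of the form $\Phi$. The main theorem is proved in section \ref{mainsec}. The last two sections contain consequences and complements.

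\subsection{Matrix form of a Cohen-Macaulay module}
\label{prep}

Put $R_0=A[z]$. This is a polynomial ring in $n$ variables.

\begin{lemma}
\label{matrix}
Let $R$ be a reduced finitely generated algebra of pure dimension $n$, let $y$ be a closed point of $\Spec R$, and let $M$ be an MCM module of rank one on every component. Put $R_1=\End_R(M)$. Then there are a finite embedding $R_0\subset R$ which maps $y$ to the origin, an isomorphism $M\simeq R_0^k$, an element $T\in R\subset\Mat_k(R_0)$ and a strictly monic $c\in R_0$ vanishing at the origin such that:
\begin{enumerate}
\item $R_1$ is commutative and is the centralizer of $T$ in $\Mat_k(R_0)$;
\item $cR_1\subset R$;
\item $c\Mat_k(R_0)\subset R_1+[T,\Mat_k(R_0)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Noether normalization $R_0\subset R$ which maps $y$ to the origin. The module $M$ is projective over $R_0$, hence free by the Quillen-Suslin theorem. Let $K=\Quot R_0$. The algebra $R\otimes K$ is a product of fields, and $M\otimes K$ is free of rank one over it. Choose $T\in R$ with $R\otimes K=K[T]$. The eigenvalues of $T$ are distinct. So the centralizer of $T$ in $\Mat_k(K)$ is $R\otimes K$, and $\Mat_k(K)=(R\otimes K)\oplus[T,\Mat_k(K)]$. This gives item 1, and also items 2 and 3 for some $c\ne0$. We may multiply $c$ by $z$, so that it vanishes at the origin.

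It remains to apply Nagata's change of coordinates $\eta_i\mapsto\eta_i+z^{m^{i-1}}$ with $m>\max(2,\deg c)$. The monomials of $c$ become strictly monic polynomials of distinct degrees. Thus $c$ becomes strictly monic up to a constant factor.
\end{proof}

\subsection{Interpolation}
\label{interp}

\begin{lemma}
\label{jets}
Let $\lambda_1,\ldots ,\lambda_r$ be distinct points of $G$ and $m\ge1$. Then $f\mapsto s_f$ induces a surjection of $\C[z]$ onto $V=\bigoplus_i\ch^\vee/\m_{\lambda_i}^m\ch^\vee$.
\end{lemma}

\begin{proof}
For $x\in\C$ let $\varepsilon(x)\in V$ be the class of the holomorphic section $\psi\mapsto(\sigma^k\psi)(x)$. The function $\varepsilon$ is entire, and $\varepsilon^{(j)}(0)$ is the class of $s_{z^j}$. So the image $I$ of $\C[z]$ is spanned by the values of $\varepsilon$. By \eqref{mult}, $\varepsilon(x+\omega)$ is a nonzero scalar multiple of $\chi(\omega)\varepsilon(x)$, where $\chi(\omega)$ is viewed as a holomorphic function on $G$. Hence $I$ is stable under the Laurent polynomials on $(\C^*)^2$, and so it is a submodule of $V$ over $\prod_i\co_{G,\lambda_i}/\m_{\lambda_i}^m$. If $I\ne V$, then by Nakayama's lemma a nonzero function $\psi$ in the fibre of $\ch$ at some $\lambda_i$ is annihilated by all $\varepsilon(x)$. This is absurd.
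\end{proof}

Fix $\alpha_0\in\C$ and put $a=\alpha-\alpha_0$. The fibre $a=0$ of $W\to\hat E$ is identified with $\Spec R_0$. Let $c\in R_0$ be strictly monic of degree $\delta\ge1$, and let $Z\simeq\Spec R_0/(c)$ be the closed subscheme $a=c=0$ of $W$. Expanding the column \eqref{sf} in powers of $a$, we get an $A$-linear map
$$
\rho:R_0\longrightarrow J=\bigl(R_0[a]/(a^4,c^4)\bigr)^k,\qquad f\mapsto s_f\bmod(a^4,c^4).
$$

\begin{lemma}
\label{monic}
\begin{enumerate}
\item For every $u\in J$ and all sufficiently large $d$ there is a strictly monic $f$ of degree $d$ with $\rho(f)=u$.
\item The sections $s_f$ with $\rho(f)=0$ generate $\ch^\vee$ on $W\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $A$-module $J$ is free. A basis is formed by the products of the standard vectors with the monomials $z^ia^j$, where $i<4\delta$ and $j<4$. The fibre of $J$ at a closed point $\eta^0$ is a quotient of a space $V$ from lemma \ref{jets}, taken at the points $(\zeta,\alpha_0)$ with $c(\zeta,\eta^0)=0$. So $\rho$ is surjective on all fibres, and hence surjective. If $(\lambda,\eta^0)\notin Z$, we add $\lambda$ to these points. The same argument shows that $R_0$ maps onto the direct sum of $J$ and the fibre of $\ch^\vee$ at $(\lambda,\eta^0)$. This proves item 2.

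To prove item 1, give $z$ the weight $1$ and $\eta_i$ the weight $2(1+1/\delta)$. All monomials of $c-z^\delta$ have weight at most $(\delta-1)(1+1/\delta)<\delta$. So passing to the remainder modulo $c^4$ does not increase the weight. By \eqref{sf}, the entries of $s_{z^d}$ do not involve $\eta$ and have degree at most $d$ in $z$. Therefore the coordinates of $\rho(z^d)$ in our basis are elements of $A$ of degree at most $d\delta/(\delta+1)$. Fixing preimages of the basis vectors, we find $h\in R_0$ with
$$
\rho(h)=u-\rho(z^d),\qquad \deg h\le \frac{d\delta}{\delta+1}+\mathrm{const},
$$
where the constant does not depend on $d$. For large $d$ take $f=z^d+h$.
\end{proof}

\subsection{The main theorem}
\label{mainsec}

\begin{defin}
Let $Y$ be a scheme of finite type over $\C$, let $y\in Y$ be a closed point, and let $\cm$ be a coherent sheaf on $Y$. An elliptic ring $B$ {\em realizes} the germ $(Y,y)$ at a point $v\in X=\Spec B$ if there is an isomorphism of $\C$-algebras $\widehat\co_{X,v}\simeq\widehat\co_{Y,y}$. It realizes the triple $(Y,y,\cm)$ if there is also a compatible isomorphism $\widehat L_v\simeq\widehat\cm_y$.
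\end{defin}

\begin{theo}
\label{main}
Let $(Y,y,\cm)$ be such a triple, with $\dim\co_{Y,y}=n\ge1$.
\begin{enumerate}
\item The triple is realized by an elliptic ring $B\subset D$ of rank one if and only if $\co_{Y,y}$ is reduced and $\cm_y$ is an MCM module of rank one at every minimal prime.
\item It is realized by a maximal elliptic ring of rank one if and only if, in addition, $\End(\cm_y)=\co_{Y,y}$.
\item If the conditions of item 1 hold and $\co_{Y,y}$ is normal, then $B$ can be chosen maximal and integrally closed. For $n=2$ one can also require that $\Spec B$ be smooth outside $v$.
\end{enumerate}
In all cases the coefficients of the operators can be taken to be elliptic functions.
\end{theo}

\begin{proof}
The conditions in items 1 and 2 can be checked after completion, since the local rings are excellent. So they are necessary by theorem \ref{finite} and proposition \ref{necessary}.

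We prove sufficiency in item 1. After shrinking $Y$ we may assume that $Y=\Spec R$ and $M=H^0(Y,\cm)$ are as in lemma \ref{matrix}. Take $k$, $T$, $c$ from that lemma. By lemma \ref{monic} there are strictly monic $f_1,\ldots ,f_k$ of distinct positive degrees such that
\begin{equation}
\label{congr}
\Phi\equiv a\cdot 1-cT \pmod{a^4,\ c^4}.
\end{equation}
Let $S$, $\cf$, $B_0$, $B_1$ be as in theorem \ref{ring}. The matrix $\Phi$ vanishes on $Z$. So $Z$ is a closed subscheme of the affine variety $S$, and $\cf|_Z=(R_0/(c))^k=M/cM$. Restriction to $Z$ gives a homomorphism
$$
\theta:B_1\longrightarrow\Mat_k(R_0/(c)),
$$
which maps $B_0$ onto the scalar matrices. Let $\bar R$ be the image of $R$ in $\Mat_k(R_0/(c))$, and put
\begin{equation}
\label{glue}
B=\theta^{-1}(\bar R).
\end{equation}
This is a glueing along a closed subscheme in the sense of Ferrand \cite{Fe}; its use for spectral varieties was proposed in \cite[\S 3.6]{KOZ}. We have $B_0\subset B\subset B_1$, so $B$ is elliptic of rank one.

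Fix a closed point $s\in Z$. Let $(\hat R_0,\n)$ be the completed local ring of $\Spec R_0$ at $s$; note that $c\in\n$. For $R$, $R_1$, $M$ a hat will denote the tensor product with $\hat R_0$ over $R_0$. For $B$, $B_1$, $\cf$ it will denote the tensor product with $\widehat\co_{S,s}$ over $B_0$. We claim that
\begin{equation}
\label{claim}
(\hat B,\hat\cf)\simeq(\hat R,\hat M),\qquad (\hat B_1,\hat\cf)\simeq(\hat R_1,\hat M).
\end{equation}

The module $\hat\cf$ is the cokernel of $\Phi$ over $\hat R_0[[a]]$. Modulo $\n$ the matrix $\Phi$ is $a$ times an invertible matrix. So $\hat\cf/\n\hat\cf=\C^k$, and $a$ acts on this space by zero. By completeness, $\hat\cf$ is minimally generated over $\hat R_0$ by the $k$ standard vectors. It has depth $n$, so these vectors form a basis by the Auslander-Buchsbaum formula. We thus identify $\hat\cf=\hat R_0^k=\hat M$.

Let $T_a$ be the matrix of multiplication by $a$. By \eqref{congr},
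$$
T_a=cT+T_a^4X_1+c^4X_2
$$
for some $X_1,X_2\in\Mat_k(\hat R_0)$. Since $T_a\equiv0$ modulo $\n$, the matrix $1-T_a^3X_1$ is invertible. Hence $T_a=cT'$ for some $T'$, and then the same equation gives $T'\equiv T\pmod{c^3}$. Endomorphisms commute with flat base change, so $\hat B_1$ is the centralizer of $T'$ in $\Mat_k(\hat R_0)$. Also $a\hat\cf\subset c\hat\cf$, so the completion of $\theta$ is the reduction of matrices modulo $c$. Completing the exact sequence of $B_0$-modules $0\to B\to B_1\to\Mat_k(R_0/(c))/\bar R$, we obtain
$$
\hat B=\hat B_1\cap\bigl(\hat R+c\Mat_k(\hat R_0)\bigr).
$$

By item 3 of lemma \ref{matrix} and lemma A of the appendix, there is $\Gamma\equiv1\pmod c$ with $\Gamma T'\Gamma^{-1}\in\hat R_1$. As $\hat R_1$ is commutative, it lies in the centralizer $\Gamma\hat B_1\Gamma^{-1}$ of this element. That centralizer is itself commutative and contains $T$, so it lies in $\hat R_1$. Hence $\Gamma\hat B_1\Gamma^{-1}=\hat R_1$. Conjugation by $\Gamma$ does not change a matrix modulo $c$. Therefore
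$$
\Gamma\hat B\Gamma^{-1}=\hat R_1\cap\bigl(\hat R+c\Mat_k(\hat R_0)\bigr)=\hat R+c\hat R_1=\hat R .
$$
The second equality holds because a matrix commutes with $T$ whenever its product with $c$ does. The third one is item 2 of lemma \ref{matrix}. This proves \eqref{claim}.

The spectral module of $B$ differs from $\cf$ by a line bundle on $S$, so it has the same completion at $s$. The ring $\hat B$ is the product of the completed local rings of $\Spec B$ at the points over $s$, and likewise for $\hat R$. Taking for $s$ the origin and passing to the factor which corresponds to $y$, we get item 1.

For item 2 we shrink $Y$ so that $R_1=R$. By \eqref{claim} the triple is then realized by $B_1$, which is maximal.

We prove item 3. Shrink $Y$ so that it is normal, and smooth outside $y$ if $n=2$. Then $R_1=R$. By item 2 of lemma \ref{monic} there is a finite-dimensional space $V\subset\ker\rho$ whose sections generate $\ch^\vee$ on $W\setminus Z$. Choose the $d_i$ greater than the degrees of all elements of $V$, and add to $(f_1,\ldots ,f_k)$ a general element of $V^k$. The polynomials remain strictly monic and \eqref{congr} still holds.

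The resulting map from $(W\setminus Z)\times V^k$ to the total space of $(\ch^\vee)^{\oplus k}$ is smooth. The matrices of corank one form the smooth locus of the determinantal hypersurface, and the matrices of greater corank have codimension at least four in $\Mat_k(\C)$. By generic smoothness and a dimension count, $S\setminus Z$ is therefore smooth outside a subset of codimension at least three. It is normal by Serre's criterion, and it is smooth if $n=2$. The finite birational morphism $\Spec B_1\to S$ is thus an isomorphism over $S\setminus Z$. By \eqref{claim}, the closed points of $\Spec B_1$ over $Z$ correspond bijectively to the closed points of $Y$ where $c=0$, with isomorphic completed local rings. So $B_1$ has the required properties.
\end{proof}

\subsection{Consequences and examples}

\begin{corol}
\label{CM}
Every reduced Cohen-Macaulay germ of dimension $n\ge1$ is realized by a maximal elliptic ring of rank one in $n$ variables. For $n=2$ these rings realize no other germs. Every normal surface singularity is the only singular point of $\Spec B$ for one of them.
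\end{corol}

\begin{proof}
For the first and the last assertions apply theorem \ref{main} to $\cm=\co_Y$. The second one is the necessary condition of \cite{Zh}. It also follows from item 2 of the theorem, because $\End(\cm_y)$ has depth at least two if $\cm_y$ has.
\end{proof}

\begin{corol}
\label{nonCM}
Let $n\ge3$ and $2\le t<n$. There is a maximal elliptic ring of rank one in $n$ variables which is integrally closed and has depth $t$ at some maximal ideal. In particular, it is not Cohen-Macaulay.
\end{corol}

\begin{proof}
We use a well-known example. Let $H$ be an ample line bundle on an abelian variety of dimension $g=n-t+1\ge2$, and let $\mathcal N$ be a nontrivial line bundle algebraically equivalent to zero. Put
$$
R=\bigoplus_{j\in\mathbb Z}H^0(H^j),\qquad M=\bigoplus_{j\in\mathbb Z}H^0(\mathcal N\otimes H^j).
$$
Then $R$ is a normal domain of dimension $g+1$ and $M$ has rank one. The local cohomology of $M$ at the vertex vanishes in degrees $0$ and $1$, and equals $\bigoplus_jH^i(\mathcal N\otimes H^j)$ in degree $i+1\ge2$. The same holds for $R$ with $\mathcal N$ omitted. For $0<i<g$ all groups $H^i(\mathcal N\otimes H^j)$ vanish, while $H^1(\co)\ne0$. So $M$ is MCM and $R$ has depth two. Apply item 3 of theorem \ref{main} to $Y=\Spec R\times\Aff^{t-2}$ and the inverse image of $M$.
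\end{proof}

\begin{corol}
\label{normal}
A normal germ $(Y,y)$ of positive dimension is realized by an elliptic ring of rank one if and only if $\widehat\co_{Y,y}$ has an MCM module of rank one.
\end{corol}

\begin{proof}
The condition is necessary by proposition \ref{necessary}. Conversely, the henselization $R^h$ of $\co_{Y,y}$ is a domain which is finite, of some rank $k$, over the henselization $R_0^h$ of $R_0$ at the origin. An MCM module of rank one over the completion is free of rank $k$ over $\hat R_0$. So it gives a homomorphism of $R_0^h$-algebras $R^h\to\Mat_k(\hat R_0)$. Such homomorphisms are the solutions of a finite system of polynomial equations over $R_0^h$. By Artin's theorem \cite{Ar}, a system solvable in $\hat R_0$ is solvable in $R_0^h$. This yields an MCM module of rank one over $R^h$. It is defined on an \'etale neighbourhood of $y$, to which we apply theorem \ref{main}.
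\end{proof}

\begin{nt}
The condition of corollary \ref{normal} is a real restriction: it fails for the Segre products found by Ma \cite{Ma}. According to the recent preprints \cite{OAI,An}, in every dimension $n\ge3$ there are cones over smooth projective varieties whose completions have no finitely generated MCM module at all. By proposition \ref{necessary}, such a germ is not realized in any rank. These results are not used in our proofs.
\end{nt}

\begin{pb}
\label{higher}
Is every reduced germ with an MCM module of constant rank $r>1$ realized by an elliptic ring of scalar operators?
\end{pb}

\subsection{Rings without operators of order one}
\label{nontriv}

The rings constructed above contain $\partial_2,\ldots ,\partial_n$, so for $n=2$ they are ``trivial'' in the terminology of \cite{KZ}. This can be avoided by a base change.

\begin{prop}
In items 1 and 2 of theorem \ref{main} the ring can be chosen so that it contains no operator of order one.
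\end{prop}

\begin{proof}
Let $B\subset\cd$ be the ring found in the proof of the theorem. For $i=2,\ldots ,n$ consider the commuting Lam\'e operators
$$
H_i=\partial_i^2-2\wp(x_0+x_i)-\epsilon,\qquad Q_i=\partial_i^3-3\wp(x_0+x_i)\partial_i-\tfrac32\wp'(x_0+x_i).
$$
They generate the coordinate ring of a smooth affine elliptic curve, and its spectral module is invertible. Choose the constant $\epsilon$ so that this curve is unramified over $H_i=0$. Let $A'$ be the tensor product of these $n-1$ rings, and let $L'$ be its spectral module in the variables $x_2,\ldots ,x_n$. Via $\eta_i\mapsto H_i$ the algebra $A'$ is free over $A$ with a basis containing $1$, and it is \'etale over the origin. By flatness,
$$
B'=B\otimes_AA'\subset\cd\otimes_AA'=D(U)\otimes_\C A'\subset D .
$$
Since $\deg\eta_i=2$, the image of $P_{b_0}$ still has the principal symbol $\xi_1^{N+1}$. So $B'$ is elliptic. Its spectral module is $L\otimes_AL'$. This module has rank one, and its ring of endomorphisms is $\End_B(L)\otimes_AA'$. Thus $B'$ is maximal if $B$ is. The point $v$ lies over $\eta=0$, so $B'$ realizes the same triple at any point over $v$.

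Suppose that $P\in B'$ has order one. All nonconstant elements of $A'$ have order at least two, so $P\in D(U)$, and hence $P\in B$. Since $P$ commutes with $P_{b_0}$, its leading coefficient is constant. Then $L$ is free of rank one over the polynomial ring $A[P]$, whence $B=A[P]$. But the morphism $\Spec B\to S\to\hat E$ is not constant, because $\alpha(z,\eta)\to0$ and $S$ is not contained in the fibre $\alpha=0$. An affine space has no such morphism.
\end{proof}

\section*{Appendix. Conjugation of matrices}

The following lemma is an instance of the usual method of successive approximations. We prove it in the form used in section \ref{mainsec}.

\begin{lemmaA}
Let $\hat R_0$ be a complete Noetherian local ring, $c$ an element of its maximal ideal, and $T\in\Mat_k(\hat R_0)$. Let $C$ be a submodule of $\Mat_k(\hat R_0)$ which contains $T$ and satisfies
$$
c\Mat_k(\hat R_0)\subset C+[T,\Mat_k(\hat R_0)].
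$$
If $T'\equiv T\pmod{c^3}$, then $\Gamma T'\Gamma^{-1}\in C$ for some $\Gamma\equiv1\pmod{c^2}$.
\end{lemmaA}

\begin{proof}
Starting with $T_3=T'$, we construct matrices $T_j=T+c^2\gamma_j+c^jX_j$ with $\gamma_j\in C$. Given $T_j$, write $cX_j=\gamma+[T,Y]$ with $\gamma\in C$, and put $\Gamma_j=1+c^{j-1}Y$. We have $T_j\equiv T$ and $\Gamma_j\equiv1$ modulo $c^2$. Hence
$$
T_{j+1}:=\Gamma_jT_j\Gamma_j^{-1}=T_j+c^{j-1}[Y,T_j]\Gamma_j^{-1}\equiv T+c^2\gamma_j+c^{j-1}\gamma\pmod{c^{j+1}},
$$
which is again of the required form. The products $\Gamma_j\cdots\Gamma_3$ converge to a matrix $\Gamma\equiv1\pmod{c^2}$. Since $C$ is closed, $\Gamma T'\Gamma^{-1}=\lim T_j$ belongs to $C$.
\end{proof}

\begin{thebibliography}{KOZ}

\bibitem[An]{An} C. Anghel, {\em The recent counterexamples to the Eisenbud-Schreyer-Weyman Ulrich problem (2003) and to Hochster's small Cohen-Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, arXiv:2610.30027.

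\bibitem[Ar]{Ar} M. Artin, {\em Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem[At]{At} M. F. Atiyah, {\em Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957), 414--452.

\bibitem[BN]{BN} D. Ben-Zvi, T. Nevins, {\em $\mathcal D$-bundles and integrable hierarchies}, J. Eur. Math. Soc. 13 (2011); arXiv:math/0603720.

\bibitem[BeK]{BeK} Yu. Berest, A. Kasman, {\em $\mathcal D$-modules and Darboux transformations}, Lett. Math. Phys. 43 (1998), 279--294.

\bibitem[BEG]{BEG} A. Braverman, P. Etingof, D. Gaitsgory, {\em Quantum integrable systems and differential Galois theory}, Transform. Groups 2 (1997); arXiv:alg-geom/9607012.

\bibitem[BC]{BC} J. L. Burchnall, T. W. Chaundy, {\em Commutative ordinary differential operators}, Proc. London Math. Soc. 21 (1923), 420--440.

\bibitem[ChV]{ChV} O. Chalykh, A. Veselov, {\em Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. 126 (1990), 597--611.

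\bibitem[DP]{DP} E. D'Hoker, D. H. Phong, {\em Calogero-Moser systems in $SU(N)$ Seiberg-Witten theory}, Nuclear Phys. B 513 (1998), 405--444.

\bibitem[EG]{EG} P. Etingof, V. Ginzburg, {\em On $m$-quasi-invariants of a Coxeter group}, Mosc. Math. J. 2 (2002), 555--566.

\bibitem[FV]{FV} M. Feigin, A. Veselov, {\em Quasi-invariants of Coxeter groups and $m$-harmonic polynomials}, Int. Math. Res. Not. (2002), 521--545.

\bibitem[Fe]{Fe} D. Ferrand, {\em Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585.

\bibitem[KP]{KP} A. Kasman, E. Previato, {\em Commutative partial differential operators}, Physica D 152--153 (2001); arXiv:math/9907097.

\bibitem[Kr1]{Kr1} I. M. Krichever, {\em Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys 32:6 (1977), 185--213.

\bibitem[Kr2]{Kr2} I. M. Krichever, {\em Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. 14 (1980), 282--290.

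\bibitem[KOZ]{KOZ} H. Kurke, D. Osipov, A. Zheglov, {\em Commuting differential operators and higher-dimensional algebraic varieties}, Selecta Math. 20 (2014); arXiv:1211.0976.

\bibitem[KZ]{KZ} H. Kurke, A. Zheglov, {\em Geometric properties of commutative subalgebras of partial differential operators}, Sb. Math. 206 (2015); arXiv:1405.5114.

\bibitem[La]{La} G. Laumon, {\em Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[Ma]{Ma} L. Ma, {\em Maximal Cohen-Macaulay modules over certain Segre products}, arXiv:1802.04786.

\bibitem[Muk]{Muk} S. Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[Mum]{Mum} D. Mumford, {\em An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg-de Vries equation and related non-linear equations}, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977), 115--153.

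\bibitem[Na]{Na} A. Nakayashiki, {\em Commuting partial differential operators and vector bundles over Abelian varieties}, Amer. J. Math. 116 (1994), 65--100.

\bibitem[OAI]{OAI} OpenAI, {\em A complete local domain without a small Cohen-Macaulay module}, preprint (2026), github.com/openai/math.

\bibitem[Ro]{Ro} M. Rothstein, {\em Sheaves with connection on abelian varieties}, Duke Math. J. 84 (1996), 565--598.

\bibitem[TV]{TV} A. Treibich, J.-L. Verdier, {\em Solitons elliptiques}, The Grothendieck Festschrift, vol. III, Birkh\"auser, 1990, 437--480.

\bibitem[Zh]{Zh} A. B. Zheglov, {\em On rings of commuting partial differential operators}, St. Petersburg Math. J. 25 (2014); arXiv:1106.0765.

\end{thebibliography}

\end{document}
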